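\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\de}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\dvol}{\,\mathrm{dvol}}

\begin{document}
\title[Serrin's problem: a short proof]{A short proof of existence for Serrin's over-determined problem on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} Fall and Minlend proved that, on a compact Riemannian manifold, Serrin's problem is solvable in perturbed geodesic balls of small radius $\e$, centered at the critical points of a function which differs from the scalar curvature by $O(\e^2)$. We give a short proof of this theorem. Both the domain and the solution are described by one scalar function, which dilates the Euclidean solution by a factor varying from point to point. One application of the implicit function theorem determines this function. The reduced energy is even in $\e$, and its quadratic term is a single radial integral. The foliation near a non-degenerate critical point of the scalar curvature follows as well.

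\bigskip
\noindent 2020 {\it Mathematics Subject Classification.} 35N25, 58J05, 58J32, 58J37.\\
\noindent {\it Keywords.} Over-determined problem, scalar curvature, foliation.

\section{Introduction}

Throughout, $(\M,g)$ is a smooth compact Riemannian manifold without boundary, of dimension $N\geq2$ and scalar curvature $S_g$, and $\alpha\in(0,1)$ is fixed. Given $\e>0$, Serrin's problem asks for a smooth domain $\Omega\subset\M$, with outer unit normal $\nu$, and a function $u\in C^2(\ov\Omega)$ satisfying
\begin{equation}\label{eq:serrin}
\begin{cases}
-\Delta_g u=1&\textrm{ in }\Omega\\
u=0&\textrm{ on }\de\Omega\\
g(\n_g u,\nu)=-\frac{\e}{N}&\textrm{ on }\de\Omega.
\end{cases}
\end{equation}
In $\R^N$ and for $\e=1$, a solution is given by the unit ball $B$ and
$$
\phi_0(x)=\frac{1-|x|^2}{2N}.
$$
Serrin \cite{Serrin} showed that balls are the only bounded Euclidean solutions, in analogy with Alexandrov's theorem on constant mean curvature hypersurfaces. In a Riemannian manifold, small spheres of constant mean curvature were found by Ye \cite{Ye} near non-degenerate critical points of $S_g$, and by Pacard and Xu \cite{PX} without this assumption. The corresponding results for \eqref{eq:serrin} are due to Fall and Minlend \cite{FM}. We give a short proof of their main theorem, in the following form.

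\begin{Theorem}\label{th:main}
There exist $\e_0>0$ and a smooth function $\calF:\M\times(-\e_0,\e_0)\to\R$, even in $\e$, and, for all $p\in\M$ and $\e\in(0,\e_0)$, a smooth domain
$$
\Omega_{p,\e}=\left\{\exp_p(t\theta)\,:\,\theta\in T_p\M,\ |\theta|_g=1,\ 0\leq t<\e\,(1+v^{p,\e}(\theta))\right\}
$$
and a function $u_{p,\e}\in C^{2,\alpha}(\ov{\Omega_{p,\e}})$, with the following properties.
\begin{enumerate}
\item[(i)] The pair $(\Omega_{p,\e},u_{p,\e})$ solves \eqref{eq:serrin} if and only if $p$ is a critical point of $\calF(\cdot,\e)$.
\item[(ii)] $\|\calF(\cdot,\e)-S_g\|_{C^k(\M)}\leq C_k\e^2$ for every $k$.
\item[(iii)] $\|v^{p,\e}\|_{C^{2,\alpha}}\leq C\e^2$ on the unit sphere of $T_p\M$, and $\|u_{p,\e}\|_{C^2(\ov{\Omega_{p,\e}})}\leq C$.
\end{enumerate}
The constants do not depend on $p$ or $\e$.
\end{Theorem}

This contains \cite[Theorem 1.1]{FM}, where (ii) is stated in $C^{2,\alpha}(\M)$, together with the estimates that accompany it there. As $\calF(\cdot,\e)$ has critical points, \eqref{eq:serrin} is solvable for every small $\e$. We also recover \cite[Theorem 1.2]{FM}.

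\begin{Theorem}\label{th:fol}
Let $p_0$ be a non-degenerate critical point of $S_g$. There are $\e_1>0$ and a smooth curve $p_\e$ of critical points of $\calF(\cdot,\e)$, with $\mathrm{dist}_g(p_\e,p_0)\leq C\e^2$, such that the hypersurfaces $\de\Omega_{p_\e,\e}$, $0<\e<\e_1$, form a smooth foliation of a punctured neighborhood of $p_0$.
\end{Theorem}

The converse statement and the expansion of the isochoric profile in \cite{FM} are not considered here.

\medskip

The proof in \cite{FM} follows the scheme of Pacard and Sicbaldi \cite{PS} and Delay and Sicbaldi \cite{DS} for the first eigenvalue, later extended to semilinear equations by Dom\'inguez-V\'azquez, Enciso and Peralta-Salas \cite{DEP}. In that scheme one first solves the Dirichlet problem on every perturbed ball. One then linearizes its Neumann datum, which gives an operator of Dirichlet-to-Neumann type, and applies the implicit function theorem a second time. To identify the scalar curvature, \cite{FM} expands the perturbed Laplacian to third order in $\e$, and then the solution, the mean radius and the volume. A different approach, due to Enciso, Hidalgo-Palencia and Ros-Oton \cite{EHR}, uses minimization and free boundary regularity. It prescribes the volume instead of the Neumann constant, and it allows a singular set when $N\geq5$.

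Our argument is as follows. For a constant $\rho>0$, the torsion function of the ball $\rho B$ satisfies $u(\rho x)=\rho^2\phi_0(x)$. We let $\rho$ depend on $x\in\ov B$ and, in rescaled normal coordinates, we look for $u$ in the form
\begin{equation}\label{eq:ansatz}
u\big(\rho(x)\,x\big)=\rho(x)^2\,\phi_0(x).
\end{equation}
The Dirichlet condition then holds for every $\rho$. The other two conditions form one boundary value problem for $\rho$, whose linearization is a Robin problem for the Euclidean Laplacian. We solve it up to a linear error in the Neumann condition, for all orthonormal frames and both signs of $\e$. Changing the frame shows that the boundary is smooth and that the reduced energy is even in $\e$. Since the energy is stationary at $\rho=1$, its $\e^2$ term can be computed with $\rho=1$. No expansion of the Laplacian or of the solution is needed, and the only curvature computation is \eqref{eq:integral}.

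Several ingredients come from earlier work. Removing the linear error at critical points of a reduced energy is the idea of \cite{PX}, used in \cite{DS,FM,DEP}. Over-determined problems were rewritten in terms of a single unknown by Fall, Minlend and Weth \cite{FMW} and by D\'avila, del Pino, Musso and Wheeler \cite{DPMW}; the latter also arrive at a Robin problem. Equivariant families of perturbed spheres, smooth across radius zero, appear in Nardulli \cite{Nard}. Deducing regularity from smooth dependence on a group parameter is Angenent's device \cite{Ang}, and parity in the radius is familiar from the volume of geodesic balls \cite{Gray}. What we add is the explicit substitution \eqref{eq:ansatz}, which we have not found in the literature, and the resulting proof.

\section{Preliminaries and notations}

Operators without a subscript are Euclidean. Let $\calP$ be the compact manifold of orthonormal frames, that is, of linear isometries $e:\R^N\to T_p\M$ with $p\in\M$. The letter $p$ always denotes the base point of $e$. We write $g^e(y)$ for the matrix of $g$ in the normal coordinates $y\mapsto\exp_p(ey)$. The Gauss lemma and the classical expansions in these coordinates (see \cite{Gray}) read
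\begin{equation}\label{eq:normal}
\begin{gathered}
g^e(y)\,y=y,\qquad g^e(y)=I+O(|y|^2),\\
\sqrt{\det g^e(y)}=1-\tfrac16 Ric_p(ey,ey)+O(|y|^3).
\end{gathered}
\end{equation}
For small $\e$ of either sign, define a metric on $\{|y|<2\}$ by
$$
g_{e,\e}(y):=g^e(\e y).
$$
It is smooth in $(e,\e,y)$. For $\e>0$ it is the pull-back of $\e^{-2}g$ by $y\mapsto\exp_p(\e\, ey)$. For all $A\in O(N)$,
\begin{equation}\label{eq:metric}
g_{e,0}=I,\qquad \de_\e g_{e,\e}\big|_{\e=0}=0,\qquad g_{eA,\e}=A^*g_{e,\e},\qquad g_{-e,-\e}=g_{e,\e}.
\end{equation}

We need two standard lemmas. The first is our only use of Schauder theory.

\begin{Lemma}\label{lem:linear}
The operator $\calL:C^{2,\alpha}(\ov B)\to C^{0,\alpha}(\ov B)\times C^{1,\alpha}(S^{N-1})$ given by
$$
\calL w:=\Big(\Delta w,\ \big(2w-2\,x\cdot\n w-\n w(0)\cdot x\big)\big|_{S^{N-1}}\Big)
$$
is an isomorphism.
\end{Lemma}

\begin{proof}
By \cite[Theorem 6.31]{GT}, the Robin operator $w\mapsto(\Delta w,-2\de_\nu w-2w)$ is an isomorphism between these spaces. It differs from $\calL$ by the compact operator $w\mapsto(0,4w-\n w(0)\cdot x)$, so it suffices to show that $\calL$ is injective.

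If $\calL w=0$, then $2w-2x\cdot\n w-\n w(0)\cdot x$ is harmonic in $B$ and zero on $S^{N-1}$, hence zero in $B$. Let $w_k$ be the term of degree $k$ in the Taylor series of $w$ at $0$. We obtain $(2-2k)w_k=0$ for $k\neq1$, and $-w_1=0$. Since $w$ is analytic, $w=0$.
\end{proof}

The second is Hadamard's formula for the energy
$$
\calE_c(\Omega,u):=\int_\Omega\big(|\n_g u|_g^2-2u+c^2\big)\dvol_g,\qquad c\in\R.
$$
It holds in any Riemannian manifold, and we shall use it in both $\M$ and $\R^N$.

\begin{Lemma}\label{lem:var}
Let $X_t$ be embeddings of $\ov B$, let $\Omega_t=X_t(B)$, and let $u_t:\ov{\Omega_t}\to\R$ vanish on $\de\Omega_t$. Assume that $X_t(x)$ and $u_t(X_t(x))$ are $C^2$ in $(t,x)$, and that $-\Delta_g u_0=1$. Then, with $V=\de_tX_t|_{t=0}$,
$$
\frac{d}{dt}\,\calE_c(\Omega_t,u_t)\Big|_{t=0}=\int_{\de\Omega_0}\big(c^2-|\n_g u_0|_g^2\big)\,g(V,\nu)\,d\sigma_g.
$$
\end{Lemma}

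\begin{proof}
Put $\dot u=\de_tu_t|_{t=0}$. By the transport formula, the derivative equals
$$
2\int_{\Omega_0}\big(g(\n_g u_0,\n_g\dot u)-\dot u\big)\dvol_g+\int_{\de\Omega_0}\big(|\n_g u_0|_g^2+c^2\big)\,g(V,\nu)\,d\sigma_g.
$$
As $-\Delta_gu_0=1$, the first term is $2\int_{\de\Omega_0}\dot u\,\de_\nu u_0\,d\sigma_g$. Differentiating $u_t\circ X_t=0$ on $S^{N-1}$ gives $\dot u=-\de_\nu u_0\,g(V,\nu)$ on $\de\Omega_0$, where $(\de_\nu u_0)^2=|\n_gu_0|_g^2$. The formula follows.
\end{proof}

\section{Construction of the solutions}

\subsection{Local inversion argument}

We use the usual rotation invariant norm on $C^{2,\alpha}(\ov B)$. For $\rho$ close to $1$ in this space, set
$$
\Phi_\rho(x):=\rho(x)\,x,\qquad U_\rho:=\rho^2\phi_0,\qquad \gamma:=\Phi_\rho^*\,g_{e,\e}.
$$
Being $C^1$-close to the identity, $\Phi_\rho$ is an embedding of $\ov B$. It preserves the rays from the origin, so
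\begin{equation}\label{eq:image}
\Phi_\rho(B)=\{tx\,:\,x\in S^{N-1},\ 0\leq t<\rho(x)\}.
\end{equation}
Define
$$
T(e,\e,\rho):=\Big(N(\Delta_\gamma U_\rho+1),\ \big(N^2|\n_\gamma U_\rho|_\gamma^2-1-\n\rho(0)\cdot x\big)\big|_{S^{N-1}}\Big).
$$
Products and left composition with smooth functions are smooth operations on $C^{1,\alpha}(\ov B)$. Hence the coefficients of $\gamma$ depend smoothly on $(e,\e,\rho)$ in that space, and $T$ is a smooth map into $C^{0,\alpha}(\ov B)\times C^{1,\alpha}(S^{N-1})$.

Since $\Phi_{\rho\circ A}=A^{-1}\circ\Phi_\rho\circ A$ for $A\in O(N)$, \eqref{eq:metric} gives two symmetries:
\begin{equation}\label{eq:sym}
\begin{aligned}
&(e,\e,\rho)\mapsto(eA,\e,\rho\circ A)&&\textrm{changes $(\gamma,U_\rho)$ into $(A^*\gamma,U_\rho\circ A)$,}\\
&(e,\e,\rho)\mapsto(-e,-\e,\rho)&&\textrm{leaves $(\gamma,U_\rho)$ unchanged.}
\end{aligned}
\end{equation}
The first changes $T$ into $T\circ A$, because $\n(\rho\circ A)(0)\cdot x=\n\rho(0)\cdot Ax$. The second leaves $T$ unchanged. In what follows we decrease $\e_0$ finitely many times without comment.

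\begin{Proposition}\label{prop:rho}
There are $\e_0>0$ and a smooth map $(e,\e)\mapsto\rho_{e,\e}$ from $\calP\times(-\e_0,\e_0)$ to $C^{2,\alpha}(\ov B)$ such that $T(e,\e,\rho_{e,\e})=0$ and
\begin{enumerate}
\item[(a)] $\rho_{e,0}=1$ and $\de_\e\rho_{e,\e}|_{\e=0}=0$, so that $\|\rho_{e,\e}-1\|_{C^{2,\alpha}(\ov B)}\leq C\e^2$;
\item[(b)] $\rho_{eA,\e}=\rho_{e,\e}\circ A$ for $A\in O(N)$, and $\rho_{-e,-\e}=\rho_{e,\e}$;
\item[(c)] $(e,\e,x)\mapsto\rho_{e,\e}(x)$ is $C^\infty$ on $\calP\times(-\e_0,\e_0)\times S^{N-1}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\e=0$. Then $\gamma$ is the pull-back of the Euclidean metric by $\Phi_\rho$. So the function $r:=|\Phi_\rho|$ satisfies $\Delta_\gamma r^2=2N$, and $|\n_\gamma r|_\gamma=1$ away from $0$. Moreover $2NU_\rho=\rho^2-r^2$, and $r=\rho$ on $S^{N-1}$. Therefore
$$
T(e,0,\rho)=\Big(\tfrac12\Delta_\gamma\rho^2,\ \rho^2\big(1-2\gamma(\n_\gamma r,\n_\gamma\rho)+|\n_\gamma\rho|_\gamma^2\big)-1-\n\rho(0)\cdot x\Big).
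$$
For $\rho=1+tw$ we have $\gamma=I+O(t)$ in $C^{1,\alpha}(\ov B)$ and $\n_\gamma r=x+O(t)$ on $S^{N-1}$. Hence $T(e,0,1+tw)=t\,\calL w+O(t^2)$, that is,
$$
T(e,0,1)=0,\qquad D_\rho T(e,0,1)=\calL.
$$
By Lemma \ref{lem:linear} and the compactness of $\calP$, the implicit function theorem gives $\e_0,\delta>0$ such that, for $e\in\calP$ and $|\e|<\e_0$, the map $T(e,\e,\cdot)$ has exactly one zero $\rho_{e,\e}$ with $\|\rho_{e,\e}-1\|_{C^{2,\alpha}(\ov B)}<\delta$. This zero depends smoothly on $(e,\e)$.

By \eqref{eq:metric} we have $\de_\e T(e,0,1)=0$, which gives (a). Uniqueness and \eqref{eq:sym} give (b). For (c), fix $x_0\in S^{N-1}$. The function $\rho_{e,\e}(Ax_0)=\rho_{eA,\e}(x_0)$ is $C^\infty$ in $(e,\e,A)$, and $A\mapsto Ax_0$ is a submersion of $O(N)$ onto $S^{N-1}$.
\end{proof}

We now return to $\M$. Put
$$
X_{e,\e}(x):=\exp_p\big(\e\,\rho_{e,\e}(x)\,ex\big),\qquad a_{e,\e}:=\n\rho_{e,\e}(0)\in\R^N,
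$$
and, for $\e>0$,
$$
\Omega_{p,\e}:=X_{e,\e}(B),\qquad u_{p,\e}:=\e^2\,U_{\rho_{e,\e}}\circ X_{e,\e}^{-1}.
$$
By (b), this domain and this function do not depend on the frame $e$ at $p$. By \eqref{eq:image} and (c), $\Omega_{p,\e}$ is a smooth domain of the form stated in Theorem \ref{th:main}, with $v^{p,\e}(ex)=\rho_{e,\e}(x)-1$. Since $X_{e,\e}^*g=\e^2\gamma$, the equation $T=0$ says that
\begin{equation}\label{eq:almost}
\begin{cases}
-\Delta_g u_{p,\e}=1&\textrm{ in }\Omega_{p,\e}\\
u_{p,\e}=0&\textrm{ on }\de\Omega_{p,\e}\\
|\n_g u_{p,\e}|_g^2=\frac{\e^2}{N^2}\,(1+a_{e,\e}\cdot x)&\textrm{ at }X_{e,\e}(x),\ x\in S^{N-1}.
\end{cases}
\end{equation}
As $u_{p,\e}>0$ in $\Omega_{p,\e}$, its normal derivative is $-|\n_gu_{p,\e}|_g$. Thus \emph{the pair $(\Omega_{p,\e},u_{p,\e})$ solves \eqref{eq:serrin} if and only if $a_{e,\e}=0$.}

\subsection{Geometric variational argument}

Consider the smooth functions
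$$
L(e,\e,\rho):=\int_B\Big(|\n_\gamma U_\rho|_\gamma^2-2U_\rho+\frac1{N^2}\Big)\dvol_\gamma,\qquad E(p,\e):=L(e,\e,\rho_{e,\e}).
$$
The symmetries \eqref{eq:sym} preserve $L$. So, by Proposition \ref{prop:rho}(b), the reduced energy $E$ is a well defined smooth function on $\M\times(-\e_0,\e_0)$. Since $e$ and $-e$ are frames at the same point,
\begin{equation}\label{eq:even}
E(p,-\e)=E(p,\e).
\end{equation}
For $\e>0$, scaling gives $\e^{N+2}E(p,\e)=\calE_{\e/N}(\Omega_{p,\e},u_{p,\e})$.

\begin{Proposition}\label{prop:crit}
For $\e\in(0,\e_0)$, the point $p$ is critical for $E(\cdot,\e)$ if and only if $a_{e,\e}=0$.
\end{Proposition}

\begin{proof}
Write $a=a_{e,\e}$. Let $\xi\in S^{N-1}$, and let $e(t)$ be the parallel transport of $e$ along the geodesic $p(t)=\exp_p(t\,e\xi)$. We apply Lemma \ref{lem:var} to $X_t=X_{e(t),\e}$ and $u_t=u_{p(t),\e}$, with $c=\e/N$. By \eqref{eq:almost},
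$$
\e^{N+2}\,d_pE[e\xi]=-\frac{\e^2}{N^2}\int_{\de\Omega_{p,\e}}(a\cdot x)\,g(V,\nu)\,d\sigma_g,
$$
where the boundary is parametrized by $x\in S^{N-1}$.

We evaluate this integral in the normal coordinates of $e$. There $X_t(x)$ is a smooth function of $(e,\xi,x,t,\e)$, by Proposition \ref{prop:rho}(c), and it equals $t\xi$ when $\e=0$. Hence $V=\xi+O(\e)$. The boundary is $\{\e\rho_{e,\e}(x)x:x\in S^{N-1}\}$, so Proposition \ref{prop:rho}(a) and \eqref{eq:normal} give $\nu=x+O(\e^2)$ and $d\sigma_g=\e^{N-1}(1+O(\e^2))\,d\sigma$. By compactness, these estimates are uniform in $e$, $\xi$ and $x$. Using $\int_{S^{N-1}}x^ix^j\,d\sigma=|B|\,\delta_{ij}$, we obtain
$$
-N^2\e\;d_pE[e\xi]=\int_{S^{N-1}}(a\cdot x)\big(\xi\cdot x+O(\e)\big)\,d\sigma=|B|\,a\cdot\xi+O(\e)\,|a|.
$$
If $a=0$, this vanishes for every $\xi$. If $a\neq0$, it is positive for $\xi=a/|a|$ once $\e_0$ is small.
\end{proof}

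\section{Proof of Theorem \ref{th:main}}

It remains to find the quadratic term of $E$.

\begin{Lemma}\label{lem:exp}
There is a smooth function $R$ on $\M\times(-\e_0,\e_0)$ such that
$$
E(p,\e)=\alpha_N-\beta_N\,S_g(p)\,\e^2+R(p,\e)\,\e^4,
$$
where $\alpha_N$ depends only on $N$ and $\beta_N=\dfrac{|B|}{N^2(N+2)(N+4)}>0$.
\end{Lemma}

\begin{proof}
The value $L(e,0,\rho)$ is the Euclidean energy $\calE_{1/N}(\Phi_\rho(B),U_\rho\circ\Phi_\rho^{-1})$. Since $-\Delta\phi_0=1$ and $|\n\phi_0|=1/N$ on $S^{N-1}$, Lemma \ref{lem:var} with $X_t=\Phi_{1+tw}$ shows that $D_\rho L(e,0,1)=0$. We also have $\de_\e\rho_{e,\e}|_{\e=0}=0$. The chain rule therefore gives
$$
E(p,0)=L(e,0,1),\qquad \de_\e^2E(p,0)=\de_\e^2L(e,0,1).
$$
For $\rho=1$ we have $\gamma=g_{e,\e}$ and $U_\rho=\phi_0$, and the Gauss lemma gives $|\n_\gamma\phi_0|_\gamma^2=|x|^2/N^2$. Hence
$$
L(e,\e,1)=\frac1{N^2}\int_B\big((N+1)|x|^2-(N-1)\big)\sqrt{\det g^e(\e x)}\;dx.
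$$
At $\e=0$ this is a constant $\alpha_N$. By \eqref{eq:normal} and the identity $\int_{S^{N-1}}Ric_p(ex,ex)\,d\sigma=|B|\,S_g(p)$, the coefficient of $\e^2$ is
\begin{equation}\label{eq:integral}
-\frac{|B|\,S_g(p)}{6N^2}\int_0^1\big((N+1)s^2-(N-1)\big)s^{N+1}\,ds=-\beta_N\,S_g(p),
\end{equation}
because $\frac{N+1}{N+4}-\frac{N-1}{N+2}=\frac{6}{(N+2)(N+4)}$. By \eqref{eq:even}, the odd $\e$-derivatives of $E$ vanish at $\e=0$. Taylor's formula now gives the lemma, with
$$
R(p,\e)=\frac16\int_0^1(1-s)^3\,(\de_\e^4E)(p,s\e)\,ds.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Define
$$
\calF(p,\e):=S_g(p)-\frac{\e^2}{\beta_N}\,R(p,\e).
$$
This function is smooth, and it satisfies (ii) since $\M$ is compact. By Lemma \ref{lem:exp}, $E=\alpha_N-\beta_N\e^2\calF$. So $\calF$ is even in $\e$ and, for $\e>0$, the functions $\calF(\cdot,\e)$ and $E(\cdot,\e)$ have the same critical points. Thus (i) follows from Proposition \ref{prop:crit} and \eqref{eq:almost}.

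The bound on $v^{p,\e}$ in (iii) is Proposition \ref{prop:rho}(a). Finally, for $\rho=\rho_{e,\e}$,
$$
|\n_g^ju_{p,\e}|_g\circ X_{e,\e}=\e^{2-j}\,|\n_\gamma^jU_\rho|_\gamma,\qquad j=0,1,2.
$$
These quantities are uniformly bounded, because $\gamma$ is $C^1$-close to $I$ and $U_\rho$ is $C^2$-close to $\phi_0$.
\end{proof}

\section{Local foliation}

As in \cite{Ye,FM}, the foliation results from the fact that the centers move more slowly than the radii.

\begin{proof}[Proof of Theorem \ref{th:fol}]
Since $\calF(\cdot,0)=S_g$, the implicit function theorem gives a unique critical point $p_\e$ of $\calF(\cdot,\e)$ near $p_0$ for small $|\e|$, and $p_\e$ is smooth in $\e$. As $\calF$ is even, $p_{-\e}=p_\e$. So the curve has zero velocity at $\e=0$, and $\mathrm{dist}_g(p_\e,p_0)\leq C\e^2$.

Choose frames $e_\e$ at $p_\e$, smoothly in $\e$. For $x\in S^{N-1}$, let $Z(\e,x)\in\R^N$ be the point $X_{e_\e,\e}(x)$ read in the normal coordinates of $e_0$. For $\e>0$, the map $Z(\e,\cdot)$ parametrizes $\de\Omega_{p_\e,\e}$. By Proposition \ref{prop:rho}, $Z$ is smooth, $Z(0,x)=0$ and $\de_\e Z(0,x)=x$. Hence $Z=\e\,\Theta$, with $\Theta$ smooth and $\Theta(0,x)=x$. In polar coordinates, $Z$ is the map
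$$
(\e,x)\longmapsto\Big(\e\,|\Theta(\e,x)|,\ \frac{\Theta(\e,x)}{|\Theta(\e,x)|}\Big)\in\R\times S^{N-1}.
$$
It is the identity on $\{0\}\times S^{N-1}$ and its differential is invertible there. So, for small $\e_1$, it is a diffeomorphism from $(-\e_1,\e_1)\times S^{N-1}$ onto a neighborhood of $\{0\}\times S^{N-1}$. Its first component has the sign of $\e$. Therefore $Z$ maps $(0,\e_1)\times S^{N-1}$ diffeomorphically onto a punctured neighborhood of $0$.
\end{proof}

\end{document}
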